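# An Optimal Ceiling on Secluded Dark Matter Annihilation, and the Positron Excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the s-wave annihilation cross section of a thermal relic can be made by placing it in a hidden sector. The hidden temperature, the exchange of heat between sectors and the production of entropy are all arbitrary, provided the total pressure stays below one third of the energy density. For an 800 GeV relic and a light mediator with non-negative chemical potential, we prove $\sigma v<1.27\times10^{-25}\,{\rm cm^3/s}$ and identify the history that is exactly optimal. We extend the bound to heavy and to underpopulated mediators, where it grows by orders of magnitude, and bracket the optimum in closed form. We also show that inverse decays limit the self-heating of a relativistic mediator gas. With a light mediator, the AMS-02 positron flux then requires an estimated local boost of at least 13.

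## I. Introduction

The dark matter density is measured to about one percent [1]. If it is a thermal relic of the standard model plasma, this fixes its annihilation cross section near $2.2\times10^{-26}\,{\rm cm^3/s}$ [2]. The positron excess found by PAMELA [3], and since measured up to 1 TeV by AMS-02 [4], would need a rate almost a hundred times larger. It is therefore useful to know how far a thermal relic can be pushed.

Many groups have studied dark matter that annihilates into unstable mediators [5] in a sector with its own temperature [6–10]. Nelson and Spitzer [11] proposed such a model for the positron excess and noticed that a hot hidden sector raises the thermal cross section. Assuming sudden freeze-out, separate adiabatic evolution and sudden mediator decay, they estimated a limit of $1.5\times10^{-25}\,{\rm cm^3/s}$. Coy et al. [12,13] later followed hot hidden sectors through reheating, including the entropy made by relativistic decays, and derived the largest allowed mass. Pappadopulo et al. [14] found that the cross section grows exponentially with the mediator mass if the mediators cannibalize. Large rates also follow from nearly degenerate mediators [15], additional sources of dark matter [16,17], a late phase transition [18], or a fluid stiffer than radiation [19]. Each of these calculations treats a chosen family of histories, and so leaves open whether another history does better.

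In this paper we maximize over histories. We obtain an upper bound that uses neither the sudden freeze-out nor the sudden decay approximation, and a history that nearly reaches it. For the benchmark of ref. [11] the number changes only modestly, but it becomes a proved and optimal limit. The same formula covers cannibal and underpopulated sectors, for which the estimate of ref. [11] fails by large factors. We know of no earlier history-independent bound for either case.

The next section states our assumptions. We then derive the bounds and examine the chemical potential that mediator decays generate. Finally, we turn to positrons in the galaxy and comment on how the bounds may be evaded.

## II. Model Setup

As in ref. [11], let $X$ be a stable real scalar of mass $M$, and let $Y$ be a real scalar of mass $m=rM$, with $r<1$, that decays to $e^+e^-$. Any number of other fields may be present. The process $XX\to YY$ has a constant s-wave cross section $\sigma v$. The mediators have temperature $T_h(t)$ and fugacity $z(t)=e^{\mu/T_h}$. Neither function needs to be monotonic.

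We will need the equilibrium number density of $X$ and energy density of $Y$,

$$
n_0(T)=\frac{M^2T}{2\pi^2}K_2(M/T),\qquad 
\rho_0(T)=\frac1{2\pi^2}\int_0^\infty\frac{k^2E\,dk}{e^{E/T}-\eta},
\tag{1}
$$

where $E^2=k^2+m^2$, and $\eta=1$ for Bose or $\eta=0$ for Maxwell statistics. Let $\rho$ and $p$ be the total energy density and pressure. We call a history *admissible* if it satisfies four conditions.

1. The number density of $X$ obeys
$$\dot n+3Hn=\sigma v\,(n_{\rm eq}^2-n^2),\qquad n_{\rm eq}=z\,n_0(T_h).\tag{2}$$
2. For some constant $z_0\le1$,
$$\rho\ge\max(z,z_0)\,\rho_0(T_h).\tag{3}$$
3. The universe is flat and expanding, with $H=\sqrt{\rho/3}\,/M_P$ and $p\le\rho/3$. Here $M_P=2.435\times10^{18}$ GeV.
4. At a time $t_*$ the universe consists of the standard plasma at $T_*=2$ MeV. Afterwards the comoving number of $X$ does not grow and the comoving entropy does not fall.

Condition 2 says that an ideal mediator gas with $z\ge z_0$ holds no more energy than the universe does. If $\mu\ge0$ we may take $z_0=1$ and $\eta=1$, since $z/(e^{E/T}-z)\ge z/(e^{E/T}-1)$. This case includes chemical equilibrium and cannibalism. For $z_0<1$ we take $\eta=0$, since the Bose distribution is at least $ze^{-E/T}$.

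Condition 3 holds for vacuum energy and for free particles with any masses and momentum distributions. Energy may pass between the components in any way.

One property of eq. (1) controls everything below. Put $x=M/T$ and $b=m/T$, and integrate over the kinetic energy $Tu$:

$$
n_0=\frac{T^{3/2}e^{-x}}{2\pi^2}\int_0^\infty\!\sqrt{u(2M+Tu)}\,(M+Tu)\,e^{-u}du,
$$

$$
\rho_0=\frac{T^4e^{-b}}{2\pi^2}\int_0^\infty\frac{\sqrt{u(2b+u)}\,(b+u)^2}{e^u-\eta e^{-b}}\,du .
$$

The first integral increases with $T$. The second increases with $b$, because the logarithmic $b$ derivative of its integrand is at least $2/(b+u)-1/(e^{b+u}-1)>0$. Hence $d\ln n_0/d\ln T\ge x+3/2$ and $0<d\ln\rho_0/d\ln T\le rx+4$, so that

$$
\frac{d\ln n_0}{d\ln\rho_0}\ge\frac{q(x)+3}{4},\qquad q(x)\equiv\frac{4x+6}{rx+4}-3 .
\tag{4}
$$

The function $q$ increases with $x$. We work where $q\ge1$, that is, where $(1-r)x\ge5/2$. There $n_0/\rho_0$ is a non-decreasing function of $T$.

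## III. Early Universe

We first choose a clock that is the same for all histories. Energy conservation gives

$$
\frac{d}{dt}(\rho a^4)=Ha^4(\rho-3p)\ge0 .
\tag{5}
$$

Define $\tau=\tau_*a_*/a$, where $\tau_*=\rho_*^{1/4}=2.7$ MeV. Then $\rho\le\tau^4$ at all times before $t_*$.

We measure the abundance by $y=n/\tau^3$, which is proportional to the comoving number. At $t_*$ there are $g_*=10.75$ degrees of freedom, and the entropy density is $s=\kappa_*\tau_*^3$ with

$$\kappa_*=\tfrac43\left(\pi^2g_*/30\right)^{1/4}=1.83 .$$

The observed value $Mn/s=4.37\times10^{-10}$ GeV and condition 4 then require

$$
y(\tau_*)\ge y_0\equiv\frac{8.0\times10^{-10}\ {\rm GeV}}{M}.
\tag{6}
$$

Next we find the largest equilibrium density that a given energy density can support. Define a temperature $\Theta(\rho)$ by $z_0\rho_0(\Theta)=\rho$, and let $\nu(\rho)=z_0n_0(\Theta)$. To each $\tau$ we assign

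$$
x=\frac{M}{\Theta(\tau^4)},\qquad \bar y=\frac{\nu(\tau^4)}{\tau^3}.
\tag{7}
$$

Fix $\tau_1>\tau_*$ with $q\equiv q(x_1)\ge1$, and consider $\tau_*\le\tau\le\tau_1$. Equation (3) gives $T_h\le\Theta(\rho)\le M/x_1$, and also $z\le\rho/\rho_0(T_h)$. Since $n_0/\rho_0$ is non-decreasing in this range,

$$
n_{\rm eq}\le\rho\,\frac{n_0(T_h)}{\rho_0(T_h)}\le\rho\,\frac{n_0(\Theta)}{\rho_0(\Theta)}=\nu(\rho).
\tag{8}
$$

With $\Lambda=\sqrt3M_P\,\sigma v$ and $\dot\tau=-H\tau$, eq. (2) becomes

$$
-\frac{dy}{d\tau}=\frac{\Lambda}{\tau^4}\left(\frac{n_{\rm eq}^2}{\sqrt\rho}-\frac{n^2}{\sqrt\rho}\right).
\tag{9}
$$

A slower expansion leaves more time for production as well as for annihilation, so a bound on $H$ alone would not suffice. However, lowering $\rho$ also limits the temperature of the bath. By eq. (4), $\nu(\rho)^2/\sqrt\rho$ increases with $\rho$. Both terms of eq. (9) are therefore bounded above by their values at $\rho=\tau^4$ and $n_{\rm eq}=\nu(\tau^4)$, which gives

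$$
-\frac{dy}{d\tau}\le\Lambda\,(\bar y^2-y^2).
\tag{10}
$$

The right side no longer depends on the history.

For $m=0$, eq. (10) is an equality in a universe filled only with the mediator gas at fugacity $z_0$, which hands its energy to the standard model just before $t_*$. The comparison theorem for first-order equations now identifies the optimum. **For a massless mediator, no admissible history with the same $y(\tau_1)$ ends with more dark matter than this one.**

We now turn eq. (10) into an explicit limit for any $r$. Equation (4) gives $d\ln\bar y/d\ln\tau\ge q$, so

$$
\bar y(\tau)\le\bar y_1\,(\tau/\tau_1)^q .
\tag{11}
$$

Suppose that $\Lambda\ge\Lambda_1$, and let $U=\max(y,\bar y)$. Almost everywhere,

$$-U'\le\Lambda_1(\bar y^2-U^2).$$

Where $U=y$, this follows from eq. (10), because the bracket is not positive. Where $U=\bar y$, it follows from $\bar y'\ge0$.

Multiply by $\psi^2$, with $\psi=(\tau_1-\tau)/(\tau_1-\tau_*)$, and complete the square:

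$$
-(\psi^2U)'\le 2\psi|\psi'|U-\Lambda_1\psi^2U^2+\Lambda_1\psi^2\bar y^2
\le\frac{\psi'^2}{\Lambda_1}+\Lambda_1\psi^2\bar y^2 .
\tag{12}
$$

This step is the Dirichlet principle for the linear form of the Riccati equation, a form used for relic abundances in ref. [20]. Since $\psi(\tau_1)=0$, the initial abundance drops out when we integrate. We use eq. (11) and extend the last integral down to $\tau=0$. With $\epsilon=\tau_*/\tau_1$,

$$
y(\tau_*)\le\frac{1}{\Lambda_1\tau_1(1-\epsilon)}
+\frac{\Lambda_1\tau_1\,\bar y_1^2}{(1-\epsilon)^2(q+1)(2q+1)(2q+3)} .
\tag{13}
$$

Choose $\tau_1$ and $\Lambda_1$ so that

$$
\bar y_1\le(q+1)(1-\epsilon)^{3/2}y_0,\qquad 
\Lambda_1\tau_1(1-\epsilon)\,y_0=1+\frac1{4q}.
\tag{14}
$$

Then

$$
\frac{y(\tau_*)}{y_0}\le\frac{4q}{4q+1}+\frac{(4q+1)(q+1)}{4q(2q+1)(2q+3)}<1 ,
$$

where the last inequality is equivalent to $8q^2+3q>1$. This contradicts eq. (6). Thus, for any $\tau_1$ that satisfies the first part of eq. (14), every admissible history with the observed abundance has

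$$
\boxed{\ \sigma v<\frac{1+1/(4q)}{\sqrt3\,M_P\,\tau_1\,y_0\,(1-\epsilon)}\ }
\tag{15}
$$

To see how close this is to the optimum, we construct a history. We treat the cases $z_0=1$ with any $r$, and $r=0$ with any $z_0$. Let $\tau_f$ solve

$$
\bar y(\tau_f)=(q+1)\,y_0,\qquad q=q(x_f).
\tag{16}
$$

Let the mediator gas dominate and expand adiabatically at $z=z_0$, with $X$ initially in equilibrium and carrying negligible energy. Its entropy density $s_h$ obeys $d\ln s_h/d\ln\rho=\rho/(\rho+p)\le1$. By eq. (4), the comoving equilibrium number, proportional to $n_0/s_h$, decreases with time. Equation (2) then keeps $n\ge n_{\rm eq}$.

When $\rho=\tau_f^4$, transfer the energy suddenly to radiation that is converted into the standard plasma just before $t_*$. Prompt decay at freeze-out was also the choice made in ref. [14]. At the transfer $y\ge\bar y(\tau_f)$. Afterwards $\rho\ge\tau^4$, and dropping the production term in eq. (9) gives

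$$
\frac1{y_{\rm today}}\le\frac1{\bar y(\tau_f)}+\Lambda\tau_f .
\tag{17}
$$

For $\Lambda\tau_fy_0=q/(q+1)$ the abundance is at least $y_0$. Any surplus can be diluted by a period of matter domination, which is admissible.

Combining the two arguments, and suppressing the factors of $1-\epsilon$, the largest thermal cross section satisfies

$$
\boxed{\ \frac{q}{q+1}\,\Sigma\le(\sigma v)_{\max}\le\Big(1+\frac1{4q}\Big)\Sigma,\qquad
\Sigma=3.46\times10^{-27}\,\frac{M}{\tau_f}\ \frac{\rm cm^3}{\rm s}\ }
\tag{18}
$$

Evaluating it requires only the algebraic equation (16). For this we use

$$n_0\simeq T^3\Big(\frac{x}{2\pi}\Big)^{3/2}e^{-x}\Big(1+\frac{15}{8x}\Big),$$

$$\rho_0=\frac{T^4}{2\pi^2}\sum_{j\ge1}\frac{(jb)^3K_1(jb)+3(jb)^2K_2(jb)}{j^4},$$

keeping only $j=1$ when $\eta=0$. The results for $M=800$ GeV follow, with cross sections in units of $10^{-25}\,{\rm cm^3/s}$. The last column includes the $\epsilon$ corrections, which are below one percent.

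| $m/M$ | $z_0$ | $x_f$ | $q$ | $M/\tau_f$ | attained | upper bound |
|---|---|---|---|---|---|---|
| 0 | 1 | 27.45 | 25.95 | 36.2 | 1.20 | 1.27 |
| 0.1 | 1 | 28.65 | 14.6 | 46.0 | 1.49 | 1.63 |
| 0.2 | 1 | 30.55 | 9.68 | 79.1 | 2.48 | 2.81 |
| 0.3 | 1 | 33.06 | 6.93 | 172 | 5.2 | 6.2 |
| 0.4 | 1 | 36.25 | 5.16 | 481 | 13.9 | 17.5 |
| 0.5 | 1 | 40.29 | 3.92 | 1810 | 50 | 68 |
| 0 | 0.18 | 27.08 | 25.6 | 56.0 | 1.86 | 1.96 |
| 0 | $10^{-4}$ | 25.17 | 23.7 | 339 | 11.2 | 11.9 |

The first row applies to the benchmark $m=200$ MeV of ref. [11]. Between 100 GeV and 10 TeV its upper bound is well described by

$$
\sigma v<1.27\times10^{-25}\left[1+0.037\ln\frac{M}{800\ {\rm GeV}}\right]\frac{\rm cm^3}{\rm s}.
\tag{19}
$$

More generally, up to logarithms, $\bar y\sim z_0^{1/4}e^{-(1-3r/4)x}$ and $\tau\sim z_0^{1/4}Me^{-rx/4}$. Hence

$$
\Sigma\propto z_0^{-(1-r)/(4-3r)}\,y_0^{-r/(4-3r)} .
\tag{20}
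$$

At $z_0=1$ this is an exponential growth with $r$ of the kind found in ref. [14]. Equation (18) shows that no other admissible history can improve on it.

Several variations follow from the same proof.

- If $X$ is only a fraction $f$ of the dark matter, replace $y_0$ by $fy_0$.
- If $p$ sometimes exceeds $\rho/3$, let $\Delta=\int\max(3p/\rho-1,0)\,d\ln a$. Then $\rho\le e^{\Delta}\tau^4$. Equation (15) holds with $y_0\to e^{-3\Delta/4}y_0$ and $\tau_*\to e^{\Delta/4}\tau_*$.
- If $\langle\sigma v\rangle$ varies, eq. (15) bounds its minimum over $\tau_*\le\tau\le\tau_1$. For a contact interaction and a light mediator, the thermal average is $(K_1/K_2)^2\simeq1-3/x$ times the threshold value. The rate today can then exceed eq. (19) by at most about 12%.
- If the energy must pass directly to the standard model at freeze-out, our construction applies with $\kappa_*$ replaced by its value at that temperature, which is at most 3.25. The attained values in the table then fall by up to a factor of about two. The upper bounds still hold.

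It remains to ask whether the model can make $z<1$ by itself. It can, because time dilation makes slow mediators decay first. Cervantes et al. [21] showed that without inverse decays this heats a self-scattering gas indefinitely. We now show that inverse decays cap the effect in a relativistic gas.

Consider a universe containing the mediators and the standard model plasma at temperature $T$. We use the moment equations of ref. [13], with Maxwell statistics, in the relativistic limit. Then $n_Y=zT_h^3/\pi^2$ and $\rho_Y=3T_hn_Y$. Let $\Gamma$ be the decay width, $\xi=T/T_h$ and $\gamma=m\Gamma/(2zT_h)$. The equations are

$$
\frac{d\ln(a^3n_Y)}{dt}=-\gamma\,(z-\xi^2),\qquad
\frac{d\ln(a^4\rho_Y)}{dt}=-\frac{2\gamma}3\,(z-\xi^3).
\tag{21}
$$

They combine to give

$$
\frac{d\ln(aT_h)}{dt}=\frac\gamma3\,(z-3\xi^2+2\xi^3),\qquad
\frac{d\ln(za^6T_h^6)}{dt}=-2\gamma\,\xi^2(1-\xi).
\tag{22}
$$

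Define

$$R=\frac{\rho}{\rho_0(T_h)}=z+G\xi^4,\qquad G=\frac{\pi^4g(T)}{90}.$$

In the standard model $1<G<116$. A sector that starts in chemical equilibrium has $R\ge1$.

Suppose that $R$ later falls below 1. While it does, $\xi<1$. The quantity $zR^{-3/2}$ is proportional to $za^6T_h^6/(\rho a^4)^{3/2}$, so by eqs. (5) and (22) it cannot increase. It is at most 1 when $R=1$, and therefore $z\le R^{3/2}$.

If $R$ reached 0.18, we would have $z<0.077$ and $G\xi^4>0.103$. This gives $\xi>0.172$, and hence $3\xi^2-2\xi^3>0.078>z$. By eq. (22), $aT_h$ would be decreasing, so $R\propto\rho a^4/(aT_h)^4$ would be increasing. It follows that

$$
R\ge0.18
\tag{23}
$$

for any width, even a time-dependent one. Number-changing reactions do not alter this conclusion. At $z<1$ they create mediators at fixed $\rho_Y$, which lowers both $T_h$ and $zT_h^6\propto\rho_YT_h^2$.

Condition 2 therefore holds with $z_0=0.18$, and the table gives $\sigma v<1.96\times10^{-25}\,{\rm cm^3/s}$. This application assumes that $X$ production is negligible once eq. (21) ceases to apply. We have not excluded renewed heating after the plasma cools below $m$, and we do not claim that decays saturate this limit.

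## IV. Dark Matter in the Galaxy

We now estimate the boost factor $B$ needed to produce the observed positrons. Unlike the bounds above, this depends on astrophysical inputs.

Each annihilation gives two positrons, distributed uniformly between $M(1\pm\beta)/2$, where $\beta=\sqrt{1-r^2}$ and we neglect the electron mass. (The spectrum printed in ref. [11] integrates to $1/2$, so we do not use the boosts fitted there.) Let $N(E)$ be the number above energy $E$, and put $h=E/M$.

For $h\ge1/2$ we have $N\le2(1-h)$, so $h^2N\le8/27$. For $h\le1/2$ and $\beta\ge1/2$ we have $N\le3-4h$, so $h^2N\le1/4$.

Positrons of several hundred GeV travel only about a kiloparsec, so we may treat the source as uniform [22]. With an energy loss rate $b_0E^2$ and local density $\rho_\odot$, the flux is

$$
E^3\Phi=\frac{c\,B\,\sigma v\,\rho_\odot^2}{8\pi b_0E}\,h^2N\le\frac{c\,B\,\sigma v\,\rho_\odot^2}{27\pi b_0E}.
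\tag{24}
$$

The source term fitted by AMS-02 [4] corresponds to $E^3\Phi\simeq19\ {\rm GeV^2\,m^{-2}s^{-1}sr^{-1}}$ at 500 GeV. For any $M$ this requires

$$
B\,\sigma v\gtrsim1.7\times10^{-24}\,\frac{\rm cm^3}{\rm s}
\left(\frac{0.4\ {\rm GeV/cm^3}}{\rho_\odot}\right)^{2}
\left(\frac{b_0}{10^{-16}\,{\rm GeV^{-1}s^{-1}}}\right).
\tag{25}
$$

The most favorable mass is near 750 GeV, and the logarithm in eq. (19) barely shifts it. A light mediator with $\mu\ge0$ therefore needs $B\gtrsim13$ for the reference inputs. Allowing for the heating in eq. (23) lowers this to about 9. Both values are well above the boosts expected from halo substructure [23].

The table shows what would be needed instead. For $M=800$ GeV and $B\le3$, one needs either $m\gtrsim0.3M$ at $z_0=1$, or $z_0\lesssim2\times10^{-3}$ with a light mediator. For $B=1$ these become $m\gtrsim0.4M$ and $z_0\lesssim2\times10^{-5}$. A mediator this heavy can decay to baryons, so kinematics would no longer explain the absence of an antiproton excess.

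Such models must also satisfy the Planck limit $f_{\rm eff}\,\sigma v/M<3.2\times10^{-28}\,{\rm cm^3s^{-1}GeV^{-1}}$ [1], where the deposition efficiency is $f_{\rm eff}\approx0.4$ for electrons. For light mediators, eq. (19) is stronger than that limit above about 150 GeV. It is five times stronger at 800 GeV, and it does not depend on what the mediator decays into.

## V. Conclusion

A hidden sector has a great deal of freedom in its thermal history, but little of it can raise the annihilation rate. The final entropy limits the energy density at every earlier time, and that energy density limits the temperature of the mediators. The largest cross section is then fixed by $M$, $m/M$ and the smallest fugacity, through eq. (18). For light mediators the two bounds agree to 5%, and the optimal history is known exactly in the massless limit.

An s-wave signal above eq. (19) would thus point to specific physics. The mediator would have to be heavy, underpopulated or far from kinetic equilibrium, or the universe would have to pass through a phase stiffer than radiation. The remaining possibilities change eq. (2) itself, through another source or reservoir of dark matter, or through a mass or cross section that differs between freeze-out and today. Changing only the hidden temperature and the production of entropy cannot account for such a signal.
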